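\documentclass[12pt]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Subhyp}{Sub_{hyp}}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\Dust}{Dust}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rng}{rng}

\newtheorem{theoremi}{Theorem}
\newtheorem{theorem}{Theorem}[section]
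\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem*{remark}{Remark}

\title{On orbit closures in the space of subequivalence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all orbit closures for the actions of the full group and of the automorphism group on the space of subequivalence relations of an ergodic hyperfinite equivalence relation, whatever its type. In the probability measure-preserving case, the answer consists of a majorization condition on the finite index part and a cutting condition on the finite classes. Le Maître's characterization of dense orbits is the case where both conditions are void. More generally, we describe the invariant neighborhoods of a hyperfinite subequivalence relation inside an arbitrary ergodic non-singular equivalence relation. We then characterize dense orbits for every aperiodic hyperfinite non-singular equivalence relation, ergodic or not. In type II$_\infty$, the answer is different for the two groups.
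\end{abstract}

\section{Introduction}

The subequivalence relations of a non-singular countable equivalence relation $\cR$ on a standard probability space $(X,\mu)$ form a Polish space $\Sub(\cR)$. This is due to Kechris \cite{Kec} when $\cR$ is probability measure-preserving (p.m.p.), and to Le Maître \cite{LM24} in general. The full group $[\cR]$ and the automorphism group $\Aut(\cR)$ act on this space, and a basic problem is to decide which subequivalence relations can be approximated by the translates of a given one.

For the ergodic hyperfinite p.m.p.\ equivalence relation $\cR_0$, the main result of \cite{LM24} says that the orbit of $\cS$, under either group, is dense exactly when $\cS$ is aperiodic and has everywhere infinite index. The same paper characterizes the orbits whose closure contains the equality relation. Here we compute every orbit closure, and we remove the assumption that there is an invariant measure.

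Let us introduce the invariants, first for $\cS\in\Sub(\cR_0)$. A \emph{finite index component} of $\cS$ is a non-null $\cS$-invariant set $C$ such that $\cS_{\restriction C}$ is ergodic and has finite index $k_C$ in $\cR_{0\restriction C}$. We think of $C$ as made of $k_C$ \emph{blocks}, each of \emph{weight} $\mu(C)/k_C$. Let $p_1(\cS)\geq p_2(\cS)\geq\cdots$ be the weights of all the blocks, followed by zeros if there are finitely many. Let $\Fin(\cS)$ be the union of the finite $\cS$-classes, and put
\[
f_n(\cS)=\frac1n\,\mu(\{x\colon \abs{[x]_\cS}=n\}).
\]

\begin{theoremi}[see Thm.~\ref{thm: pmp}]\label{thmi: pmp}
For $\cS,\cT\in\Sub(\cR_0)$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\cT$ is in the closure of the $[\cR_0]$-orbit of $\cS$;
\item $\cT$ is in the closure of the $\Aut(\cR_0)$-orbit of $\cS$;
\item both of the following hold:
\begin{enumerate}[(a)]
\item $p_1(\cS)+\cdots+p_k(\cS)\leq p_1(\cT)+\cdots+p_k(\cT)$ for all $k$;
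\item some equivalence relation $\cE\subseteq\cS$ on $\Fin(\cS)$ has $f_n(\cE)\leq f_n(\cT)$ for all $n$.
\end{enumerate}
\end{enumerate}
Moreover, $\cS$ and $\cT$ have the same orbit closure if and only if $p_i(\cS)=p_i(\cT)$ and $f_n(\cS)=f_n(\cT)$ for all $i$ and $n$.
\end{theoremi}

The subequivalence relations which are aperiodic and of everywhere infinite index are those for which all the $p_i$ and $f_n$ vanish, so this contains \cite[Thm.~2]{LM24}.

\begin{example}
If $\cS$ is ergodic of index $k$, its orbit closure is the set of subequivalence relations of index at most $k$. The relation $\cR_{0\restriction A_1}\sqcup\dots\sqcup\cR_{0\restriction A_k}$, where the $A_i$ partition $X$ into sets of equal measure, has the same orbit closure. If instead all $\cS$-classes have three elements, then a relation whose classes have at most two elements is in the orbit closure of $\cS$ if and only if its singletons fill at least a third of the space.
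\end{example}

Now let $\cR$ be any ergodic non-singular equivalence relation. Let $\lambda$ be an invariant $\sigma$-finite measure equivalent to $\mu$ if there is one. Otherwise, that is in type III, let $\lambda(A)=\infty$ for every non-null $A$. Define weights and $f_n$ using $\lambda$ in place of $\mu$. Let $b_k(\cS)$ be the infimum of the total weight that remains after deleting at most $k$ blocks. Let $d(\cS)$ be the $\lambda$-measure of the \emph{dust}, which is the set of points that are neither in $\Fin(\cS)$ nor in a finite index component. Finally, let $\cW$ be the set of superadditive functions $w\colon\{1,2,\dots\}\to[0,\infty)$ such that $w(n)/n\to1$. For $k\geq0$ and $w\in\cW$ we set, with the convention $0\cdot\infty=0$,
\begin{equation}\label{eq: Phi}
\Phi_{k,w}(\cS)=b_k(\cS)+d(\cS)+\sum_{n\geq1}w(n)f_n(\cS).
\end{equation}
Our main result is that these quantities account for all the obstructions to approximating a hyperfinite subequivalence relation.

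\begin{theoremi}[see Thm.~\ref{thm: main}]\label{thmi: main}
Let $\cR$ be an ergodic non-singular equivalence relation, let $(\cS_j)$ be a sequence in $\Sub(\cR)$ and let $\cT\in\Sub(\cR)$ be hyperfinite. The following are equivalent:
\begin{enumerate}[(i)]
\item there are $g_j\in[\cR]$ such that $g_j\cdot\cS_j\to\cT$;
\item $\Phi_{k,w}(\cT)\leq\liminf_j\Phi_{k,w}(\cS_j)$ for all $k\geq 0$ and $w\in\cW$.
\end{enumerate}
\end{theoremi}

When $\cR$ is hyperfinite, this applies to every $\cT$ and gives the closure of any $[\cR]$-invariant set. In particular it gives the orbit closures of all the groups between $[\cR]$ and $\Aut(\cR)$, see Corollary~\ref{cor: closures}.

For dense orbits, there is a single criterion which needs neither ergodicity nor a distinction between types. Say that $A\subseteq X$ has \emph{bounded index} for $\cS$ if, for some $k$, it meets at most $k$ classes of $\cS$ in almost every $\cR$-class. Given a group $H\leq\Aut(\cR)$, say that $B\subseteq X$ is \emph{$H$-large} if $\sup_{g\in H}\mu(gB)=1$.

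\begin{theoremi}[see Thm.~\ref{thm: dense}]\label{thmi: dense}
Let $\cR$ be an aperiodic hyperfinite non-singular equivalence relation, and let $[\cR]\leq H\leq\Aut(\cR)$. The $H$-orbit of $\cS$ is dense in $\Sub(\cR)$ if and only if, for every $n$ and every set $A$ of bounded index for $\cS$, the set $\{x\notin A\colon\abs{[x]_\cS}\geq n\}$ is $H$-large.
\end{theoremi}

If $H$ preserves $\mu$, large means conull, and we obtain Le Maître's criterion without the ergodicity assumption. The infinite types behave differently.

\begin{example}
Let $\cR$ be ergodic hyperfinite of type III, so that large means non-null. Every finite subequivalence relation whose class sizes are essentially unbounded has a dense orbit. So does $\bigsqcup_i\cR_{\restriction A_i}$ for every infinite partition $(A_i)$ into non-null sets. Thus neither aperiodicity nor everywhere infinite index is necessary.
\end{example}

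\begin{example}
Let $\cR$ be ergodic hyperfinite of type II$_\infty$. The $[\cR]$-large sets are those of infinite $\lambda$-measure. Since $\cR$ has automorphisms which rescale $\lambda$, all non-null sets are $\Aut(\cR)$-large. Take a finite subequivalence relation with essentially unbounded class sizes which is trivial outside a set of finite $\lambda$-measure. Its $\Aut(\cR)$-orbit is dense, but its $[\cR]$-orbit is not.
\end{example}

The proof of Theorem~\ref{thmi: main} keeps the two-step plan of \cite{LM24}: first move a finite piece of $\cT$ into $\cS$, then destroy the unwanted identifications. In \cite{LM24} the second step is an analogue of Popa's asymptotic orthogonalization \cite{Pop19} and uses high transitivity. We use instead a matching argument which also works in finite index components. The first step then becomes an allocation problem, and the functions $\Phi_{k,w}$ come from its dual. We borrow two classical tools to solve it: the Hardy--Littlewood--Pólya and Rado theory of majorization (see \cite{MOA11}), and the linear program of Gilmore and Gomory for the cutting stock problem \cite{GG61}. The decomposition into blocks and dust is modelled on Kingman's description of exchangeable partitions \cite{Kin78}. In type III, the answer is the same as for the infinite symmetric group acting on partitions of $\mathbb N$, an analogy already exploited by Kaïchouh and Le Maître \cite{KLM15}.

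Hyperfiniteness of $\cT$ is necessary in Theorem~\ref{thmi: main}, see the remark after Corollary~\ref{cor: closures}. In particular, we do not decide which non-hyperfinite p.m.p.\ equivalence relations have a dense orbit in $\Sub(\cR)$. As noted in \cite{LM24}, non-approximability in the sense of \cite{GT16} is an obstruction. On the related problem of the density of ergodic subequivalence relations, see Dai's recent result for treeable relations \cite{Dai26}. The last example suggests the following.

\begin{question}
Can a subequivalence relation of an ergodic p.m.p.\ equivalence relation $\cR$ have a dense $\Aut(\cR)$-orbit without having a dense $[\cR]$-orbit?
\end{question}

Section~\ref{sec: prelim} fixes notation and sets up the invariants. Section~\ref{sec: config} contains the embedding lemmas. Theorems~\ref{thmi: main} and~\ref{thmi: pmp} are proved in Section~\ref{sec: closures}, and Theorem~\ref{thmi: dense} in Section~\ref{sec: dense}.

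\section{Preliminaries on index and blocks}\label{sec: prelim}

\subsection{Conventions and classical facts}

Sets and maps are Borel, and null sets are ignored. The measure $\mu$ is atomless. Let $\cR$ be a non-singular equivalence relation on $(X,\mu)$, and fix a countable group $\Gamma=\{\gamma_j\colon j\geq1\}$ of Borel bijections inducing it. The topology of $\Sub(\cR)$ is given by the metric $m(\cS\bigtriangleup\cT)$, where
\begin{equation}\label{eq: m}
m(E)=\sum_{j\geq1}2^{-j}\mu(\{x\colon(x,\gamma_jx)\in E\}).
\end{equation}
Passing to almost everywhere convergent subsequences of indicator functions, we see that if $\cS_j\to\cS$ and $\cF\subseteq\cR$ has finite classes, then
\begin{equation}\label{eq: agree}
\mu(\{x\colon \cS_j\text{ and }\cS\text{ differ on }[x]_\cF\})\to0.
\end{equation}
We write $\Aut(\cR)$ for the group of non-singular automorphisms of $(X,\mu)$ preserving $\cR$, and $g\cdot\cS=(g\times g)(\cS)$. The pseudo full group $[[\cR]]$ consists of the partial injections whose graph is contained in $\cR$. The hyperfinite subequivalence relations form a closed set $\Subhyp(\cR)$, see \cite[Sec.~4.3]{LM24}.

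We will use the following facts. In the last one, $\lambda$ is the measure defined in the introduction.
\begin{enumerate}[(F1)]
\item For every $n$, an aperiodic countable Borel equivalence relation has a subequivalence relation all of whose classes have $n$ elements \cite[Sec.~7]{KM04}.
\item Every Borel family of nonempty finite subsets of $\cR$-classes has a Borel subfamily which is maximal among its disjoint subfamilies \cite[Sec.~7]{KM04}.
\item A Borel graph of degree at most $D$ has a Borel proper coloring with $D+1$ colors \cite[Prop.~4.6]{KST99}.
\item If $\cR$ is ergodic and its restriction to some non-null set has a hyperfinite subequivalence relation of finite index, then $\cR$ is hyperfinite \cite[Prop.~1.3]{JKL02}.
\item If $\cR$ is ergodic, there is an element of $[[\cR]]$ with domain $A$ and range $B$ if and only if $\lambda(A)=\lambda(B)$ (Hopf equivalence, see \cite{HO81}).
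\end{enumerate}
Applying (F5) to transversals gives the following. If two sets of the same $\lambda$-measure are each partitioned into $n$-element subsets of $\cR$-classes, then some element of $[[\cR]]$ carries one partition onto the other. An ergodic $\cR$ has \textbf{type II} when $\lambda$ is $\sigma$-finite, in which case $\lambda$ is atomless and unique up to a scalar.

\subsection{Blocks, dust and grids}

From now until the end of Section~\ref{sec: closures}, $\cR$ is ergodic. For $\cS\in\Sub(\cR)$ and $A\subseteq X$, the number of $\cS$-classes meeting $A\cap[x]_\cR$ is almost surely constant. We call it the \textbf{index} of $A$ and denote it by $\ind_\cS(A)$. A \textbf{finite index component} of $\cS$ is a non-null $\cS$-invariant set $C$ on which $\cS$ is ergodic and such that $k_C=\ind_\cS(C)$ is finite. Distinct components are disjoint, so there are countably many.

\begin{lemma}\label{lem: index}
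If $C$ is a finite index component of $\cS$, then $\cS_{\restriction C}$ is aperiodic and every non-null subset of $C$ has index $k_C$. Every non-null set disjoint from all finite index components has infinite index.
\end{lemma}
\begin{proof}
Since $\cR_{\restriction C}$ is aperiodic and $k_C<\infty$, the infinite $\cS$-classes cover a non-null subset of $C$, hence all of $C$ by ergodicity. A set has the same index as its $\cS$-saturation, which for a non-null subset of $C$ is $C$.

Finally, let $A$ be non-null of finite index. The index is additive on disjoint $\cS$-invariant sets and positive on non-null sets. So the saturation of $A$ cannot be split into more than $\ind_\cS(A)$ non-null invariant sets, and it is therefore a finite union of finite index components.
\end{proof}

The \textbf{blocks} of $\cS$ are the formal pairs $(C,i)$ with $1\leq i\leq k_C$, and the \textbf{weight} of $(C,i)$ is $\lambda(C)/k_C\in(0,\infty]$. We denote the dust by $\Dust(\cS)$. Thus $X$ is partitioned into $\Fin(\cS)$, $\Dust(\cS)$ and the finite index components, all of which are $\cS$-invariant.

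Every $w\in\cW$ is non-decreasing and satisfies $w(n)\leq n$. The functions $\Phi_{k,w}$ from \eqref{eq: Phi} are therefore bounded by $\lambda(X)$, and they are clearly $[\cR]$-invariant.

\begin{definition}
A \textbf{$(k,n)$-grid} for $\cS$ is a subset of an $\cR$-class which meets exactly $k$ classes of $\cS$, each in exactly $n$ points. These $k$ intersections are its \textbf{rows}. We say that $\cS$ \textbf{has $(k,n)$-grids} if almost every $\cR$-class contains one. A set is \textbf{tiled} by grids if it carries a Borel equivalence relation whose classes are grids.
\end{definition}

By (F2) and ergodicity, $\cS$ has $(k,n)$-grids if and only if they tile some non-null set.

\begin{lemma}\label{lem: grids}
Let $w\in\cW$ and let $n$ be least such that $w(n)>0$. Then $\Phi_{k,w}(\cS)>0$ if and only if $\cS$ has $(k+1,n)$-grids. Every $n\geq1$ arises in this way.
\end{lemma}
\begin{proof}
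We have $\Phi_{k,w}(\cS)=0$ exactly when $\cS$ has at most $k$ blocks, no dust, and no finite class of size at least $n$. By Lemma~\ref{lem: index}, this means that the union of the $\cS$-classes of size at least $n$ has index at most $k$. For the last assertion take $w(s)=(s-n+1)^+$.
\end{proof}

\section{Embedding finite configurations}\label{sec: config}

\subsection{Configurations and neighborhoods}

\begin{definition}
A \textbf{configuration} is a triple $(Y,\cE,\cG)$ with $\cE\subseteq\cG\subseteq\cR_{\restriction Y}$, where $\cE$ is an equivalence relation on $Y$ and $\cG$ is a symmetric relation whose sections have uniformly bounded cardinality. The $\cE$-classes are called \textbf{cells}. Two distinct cells are \textbf{adjacent} if $\cG$ relates a point of one to a point of the other.

Let $\cS\in\Sub(\cR)$ and let $Y'$ be a union of cells. An \textbf{embedding} of $Y'$ into $\cS$ is an element of $[[\cR]]$ with domain $Y'$ which sends each cell into an $\cS$-class. It is
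\begin{itemize}
\item \textbf{faithful} if adjacent cells are sent into distinct $\cS$-classes;
\item \textbf{admissible} if, for every finite index component $C$ of $\cS$, each cell sent into $C$ is adjacent to fewer than $k_C$ cells sent into $C$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem: window}
Let $\cT\in\Subhyp(\cR)$ and let $U$ be a neighborhood of $\cT$ in $\Sub(\cR)$. There are $\epsilon_0>0$ and a configuration $(Y,\cE,\cG)$ with $\cE=\cT\cap\cG$ such that:
\begin{enumerate}[(a)]
\item if $\cR$ has type II, then $\lambda(Y)<\infty$;
\item if $\cT$ has a finite index component, then $\cG$ is an equivalence relation and $Y$ meets only finitely many such components;
\item if a union of cells $Y'$ with $\mu(Y\setminus Y')\leq\epsilon_0$ embeds faithfully into $\cS$, then $[\cR]\cdot\cS$ meets $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $U$ contain the ball of radius $2\delta$ around $\cT$. We first find a configuration $(X,\cT\cap\cG,\cG)$ with $m(\cR\setminus\cG)<\delta$. If $\cT$ has a finite index component, then $\cR$ is hyperfinite by (F4), and we take for $\cG$ a subequivalence relation with bounded classes. Otherwise, choose a subequivalence relation $\cE\subseteq\cT$ with bounded classes and a symmetric $\cG_1\subseteq\cR$ with bounded sections such that $m(\cT\setminus\cE)+m(\cR\setminus\cG_1)<\delta$, and put $\cG=\cE\cup(\cG_1\setminus\cT)$.

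By non-singularity, there is $\epsilon_0\in(0,1/3)$ such that $m(\cR\setminus\cR_{\restriction Z})<\delta$ whenever $\mu(X\setminus Z)\leq3\epsilon_0$. Restrict the configuration to a set $Y$ which satisfies (a), (b) and $\mu(X\setminus Y)\leq\epsilon_0$.

Let $\psi$ be a faithful embedding as in (c), and choose $Z\subseteq Y'$ with $0<\mu(Y'\setminus Z)\leq\epsilon_0$. The complements of $Z$ and $\psi(Z)$ have the same $\lambda$-measure: in type II because $\lambda(Z)<\infty$, and in type III because both are non-null. By (F5), $\psi_{\restriction Z}$ extends to some $g\in[\cR]$. Then $g^{-1}\cdot\cS$ and $\cT$ agree on $\cG\cap\cR_{\restriction Z}$, so $g^{-1}\cdot\cS\in U$.
\end{proof}

In the rest of this section, $\cR$ has type II, $\cS\in\Sub(\cR)$, and $(Y,\cE,\cG)$ is a configuration with $\lambda(Y)<\infty$. We fix $N,D\geq1$ such that each cell has at most $N$ points and is adjacent to at most $D$ cells. Using (F3), we color the cells with $D+1$ colors so that adjacent cells have different colors.

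\subsection{Separating adjacent cells}

\begin{lemma}\label{lem: separation}
If $Y$ has an admissible embedding into $\cS$, then it has a faithful one.
\end{lemma}
\begin{proof}
Let $\psi$ be admissible. Partition $Y$ into countably many unions of cells $Y_1,Y_2,\dots$ with the following properties: the cells of $Y_i$ share their size and their color, and $\psi(Y_i)$ is either contained in one finite index component or disjoint from all of them. We define a new embedding $\psi'$ on $Y_1,Y_2,\dots$ in turn, with $\psi'(Y_i)\subseteq\psi(Y_i)$.

Suppose $\psi'$ is defined on $Y_1\cup\dots\cup Y_{i-1}$. Let $A$ be a transversal for the cells of $Y_i$ and let $B=\psi(A)$. Call an $\cS$-class \emph{forbidden} for $a\in A$ if it contains the $\psi'$-image of an earlier cell adjacent to the cell of $a$. By exhaustion, take $\theta\in[[\cR]]$ maximal up to null sets among the partial injections from $A$ to $B$ such that $[\theta(a)]_\cS$ is never forbidden for $a$.

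Suppose that $A\setminus\dom\theta$ is non-null. Since $\lambda(A)=\lambda(B)<\infty$, the set $B'=B\setminus\rng\theta$ is non-null too. We apply Lemma~\ref{lem: index} to it. If $B$ lies in a finite index component $C$, then for almost every $a$ the set $B'\cap[a]_\cR$ meets $k_C$ classes of $\cS$, and by admissibility fewer than $k_C$ of these are forbidden for $a$. Otherwise it meets infinitely many classes, of which at most $D$ are forbidden. In both cases, almost every $a\in A\setminus\dom\theta$ is $\cR$-equivalent to a point of $B'$ whose class is not forbidden. The restriction of some $\gamma\in\Gamma$ to a non-null set then extends $\theta$, a contradiction.

So $\dom\theta=A$. Let $\psi'$ map the cell of $a$ onto the $\psi$-image of the cell of $\psi^{-1}\theta(a)$, preserving a fixed Borel linear order on $X$. No two cells of $Y_i$ are adjacent, so the resulting embedding $\psi'$ of $Y$ is faithful.
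\end{proof}

\subsection{Allocating cells}

It remains to build admissible embeddings. We begin with the infinite classes of $\cS$.

\begin{lemma}\label{lem: aperiodic}
If $Z$ is a union of infinite $\cS$-classes and $\lambda(Y)\leq\lambda(Z)$, then $Y$ has an embedding with range in $Z$.
\end{lemma}
\begin{proof}
By (F1), cut the $\cS$-classes in $Z$ into sets of size $N!$. Choose disjoint unions $Z_1,\dots,Z_N$ of these sets such that $Z_n$ has the same measure as the union of the cells of size $n$. Cut the sets in $Z_n$ into pieces of size $n$, and match the cells of size $n$ with these pieces by (F5).
\end{proof}

The next lemma says that many blocks, each used sparingly, can play the role of dust.

\begin{lemma}\label{lem: light}
Let $\eta>0$ and let $\mathfrak C$ be a family of finite index components of $\cS$ such that
\[
\lambda(Y)\leq d(\cS)+\sum_{C\in\mathfrak C}\min(\lambda(C),k_C\eta).
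\]
After removing a union of cells of measure at most $D^2\eta$, the set $Y$ has an admissible embedding with range in $\Dust(\cS)\cup\bigcup\mathfrak C$.
\end{lemma}
\begin{proof}
Choose $h\colon Y\to[0,\lambda(Y))$ which is constant on cells, sends $\lambda$ to the Lebesgue measure, and makes the colors correspond to consecutive intervals. Cover $[0,\lambda(Y))$ by consecutive intervals: one of length $d(\cS)$, then an interval $I_C$ of length $\min(\lambda(C),k_C\eta)$ for each $C\in\mathfrak C$. By Lemma~\ref{lem: aperiodic}, we can embed the preimage of the first interval in the dust, and $h^{-1}(I_C)$ in $C$.

Admissibility can only fail at $C$ if $k_C\leq D$ and $h^{-1}(I_C)$ contains cells of two different colors. There are at most $D$ such components, and for each of them $I_C$ has length at most $D\eta$. We remove the corresponding preimages.
\end{proof}

For blocks of large weight we will use a variant of Rado's theorem on majorization.

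\begin{lemma}\label{lem: majorization}
Let $q\in[0,\infty)^r$ and $p\in[0,\infty]^r$ be non-increasing, and let
\[
\alpha=\max_{0\leq k\leq r}\sum_{i>k}(q_i-p_i).
\]
Then some convex combination $v$ of permutations of $q$ satisfies $\sum_i(v_i-p_i)^+\leq\alpha$.
\end{lemma}
\begin{proof}
The quantity $\sum_i(v_i-p_i)^+$ is the maximum of $\sum_iy_i(v_i-p_i)$ over those $y\in[0,1]^r$ which vanish wherever $p$ is infinite. By the minimax theorem, it suffices to find for each such $y$ some $v$ with $\sum_iy_i(v_i-p_i)\leq\alpha$. Let $v$ be a permutation of $q$ ordered oppositely to $y$. Let $t\in(0,1)$, and suppose $J=\{i\colon y_i>t\}$ has $r-k$ elements. Then $\sum_{i\in J}v_i=\sum_{i>k}q_i$ and $\sum_{i\in J}p_i\geq\sum_{i>k}p_i$. Hence $\sum_{i\in J}(v_i-p_i)\leq\alpha$, and we integrate over $t$.
\end{proof}

We turn to the finite classes. For $w\in\cW$ and a union of cells $Y'$, put
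\[
\norm{Y'}_w=\int_{Y'}\frac{w(\abs{[x]_\cE})}{\abs{[x]_\cE}}\,d\lambda(x)\leq\lambda(Y').
\]
If $\cE\subseteq\cT\in\Sub(\cR)$, then superadditivity, applied inside each finite $\cT$-class, gives
\begin{equation}\label{eq: superadditive}
\norm{Y\cap(\Fin(\cT)\cup\Dust(\cT))}_w\leq d(\cT)+\sum_nw(n)f_n(\cT).
\end{equation}

\begin{lemma}\label{lem: packing}
For $V,\epsilon>0$ there is a finite set $\cW_0\subseteq\cW$, depending only on $N$, $V$ and $\epsilon$, with the following property. Suppose that $\lambda(Y)\leq V$, that $\beta\in[0,\infty]$, and that
\[
\norm Y_w\leq\beta+\sum_{s\geq 1}w(s)f_s(\cS)\qquad\text{for all }w\in\cW_0.
\]
Then after removing a union of cells of measure at most $\beta+\epsilon$, the set $Y$ has an embedding with range in $\Fin(\cS)$.
\end{lemma}
\begin{proof}
Let $P_s$ be the set of tuples $a=(a_1,\dots,a_N)$ of non-negative integers with $\sum_nna_n\leq s$. Call $y\in[0,\infty)^N$ \emph{normalized} if $\max_ny_n/n=1$, and for such $y$ put $w_y(s)=\max_{a\in P_s}\langle y,a\rangle$. This function is superadditive and satisfies $s-N\leq w_y(s)\leq s$, so $w_y\in\cW$. Moreover $w_y(n)\geq y_n$ for $n\leq N$. Fix an integer $M\geq2V/\epsilon$, and let $\cW_0$ consist of the $w_y$ where $y$ is normalized and has coordinates in $\frac1M\mathbb Z$.

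We may assume $\beta<\infty$. Let $e_n$ be the measure of a transversal for the cells of size $n$, so that $\norm Y_w=\sum_nw(n)e_n$. A \emph{plan} is a finitely supported family of numbers $z_{s,a}\geq0$, indexed by $s\geq1$ and $a\in P_s$, such that $\sum_az_{s,a}\leq f_s(\cS)$ for all $s$. Let $Q\subseteq\mathbb R^N$ be the convex set of vectors which are coordinatewise at most $u+\sum_{s,a}z_{s,a}a$, for some plan $z$ and some $u\geq0$ with $\sum_nnu_n\leq\beta+\epsilon/2$.

Suppose that $e=(e_n)$ is not in the closure of $Q$. Then some $y\neq0$ satisfies $\langle y,e\rangle>\sup_{x\in Q}\langle y,x\rangle$. As $Q$ is downward closed we have $y\geq0$, and we may normalize $y$. The inequality becomes
\[
\langle y,e\rangle>\beta+\frac\epsilon2+\sum_sw_y(s)f_s(\cS).
\]
Round the coordinates of $y$ down to multiples of $1/M$. The resulting vector $y'$ is still normalized, and $w_{y'}\leq w_y$. Hence
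\[
\langle y,e\rangle\leq\langle y',e\rangle+\frac VM\leq\norm Y_{w_{y'}}+\frac\epsilon2\leq\beta+\frac\epsilon2+\sum_sw_y(s)f_s(\cS),
\]
a contradiction.

So $e\in\overline Q$, and there is a plan with $\sum_nn\,(e_n-\sum_{s,a}z_{s,a}a_n)^+\leq\beta+\epsilon$. Choose disjoint sets $Z_{s,a}$, where $Z_{s,a}$ has measure $sz_{s,a}$ and is a union of $\cS$-classes of size $s$. In each class of $Z_{s,a}$ select disjoint subsets, $a_n$ of them of size $n$ for each $n$. By (F5), the cells can be matched with the selected subsets, except for a union of cells of measure at most $\beta+\epsilon$.
\end{proof}

\section{Orbit closures in the ergodic case}\label{sec: closures}

\subsection{Lower semi-continuity}

Fix $k\geq0$ and $w\in\cW$. If $\cS$ cuts a finite set $P$ into parts of sizes $n_1\geq n_2\geq\cdots$, let $\phi(\cS,P)=\sum_{i>k}w(n_i)$.

\begin{lemma}\label{lem: variational}
If $\cR$ has type II, then for every $\cS\in\Sub(\cR)$,
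\[
\Phi_{k,w}(\cS)=\sup_{(Y,\cF)}\int_Y\frac{\phi(\cS,[x]_\cF)}{\abs{[x]_\cF}}\,d\lambda(x),
\]
where $\lambda(Y)<\infty$ and $\cF\subseteq\cR$ is an equivalence relation on $Y$ with bounded classes.
\end{lemma}
\begin{proof}
We first bound the integral from above. Let $J$ be a set of at most $k$ blocks, $j_C$ of which belong to the component $C$. An $\cF$-class $P$ has at most $k_C$ parts inside $C$. Delete the $j_C$ largest of them, or all of them if there are fewer. This leaves at most $(1-j_C/k_C)\abs{P\cap C}$ points in $C$. At most $k$ parts are deleted in total, so $\phi(\cS,P)$ is at most the sum of the values of $w$ at the sizes of the remaining parts. Using $w(n)\leq n$, and \eqref{eq: superadditive} for the cells of $\cS\cap\cF$, we bound the integral by
\[
\sum_C\Big(1-\frac{j_C}{k_C}\Big)\lambda(C\cap Y)+d(\cS)+\sum_nw(n)f_n(\cS).
\]
The first sum is at most the total weight of the blocks outside $J$. Taking the infimum over $J$, the integral is at most $\Phi_{k,w}(\cS)$.

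Conversely, fix $N\geq1$ and finite non-negative numbers $d'\leq d(\cS)$ and $f'_n\leq f_n(\cS)$ for $n\leq N$. Fix also finitely many blocks, and for each of them a finite number $p'_i>0$ not exceeding its weight. For a large integer $L$, form the list of sizes which consists of
\begin{itemize}
\item one entry $\lfloor Lp'_i\rfloor$ for each chosen block;
\item $\lfloor Lf'_n\rfloor$ entries equal to $n$, for each $n\leq N$;
\item $\lfloor Ld'/N\rfloor$ further entries equal to $N$.
\end{itemize}
The sum $\sigma$ of the list is at most $L\lambda(X)$. By (F1), there is a configuration $(Y,\cE,\cG)$ with $\lambda(Y)=\sigma/L$, in which $\cG$ is an equivalence relation whose classes are each cut into cells of the listed sizes. By Lemma~\ref{lem: aperiodic} and (F5), we can send the cells of the first kind into the components of their blocks, those of the second kind onto finite $\cS$-classes, and those of the third kind into the dust. This embedding is admissible, so Lemma~\ref{lem: separation} provides a faithful one.

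Let $\cF$ be the image of $\cG$ under the faithful embedding. Then $\cS$ cuts each $\cF$-class into parts of exactly the listed sizes $n_1\geq n_2\geq\cdots$, so the integral equals $\frac1L\sum_{i>k}w(n_i)$. If the $p'_i$ are arranged in non-increasing order, this converges as $L\to\infty$ to
\[
\sum_{i>k}p'_i+\sum_{n\leq N}w(n)f'_n+\frac{w(N)}Nd'.
\]
It only remains to check that $\sum_{i>k}p'_i$ can be made to approach $b_k(\cS)$. If infinitely many weights exceed some positive constant, it can be made arbitrarily large. Otherwise the weights can be listed in non-increasing order, and we use monotone convergence.
\end{proof}

\begin{proposition}\label{prop: lsc}
Each $\Phi_{k,w}$ is lower semi-continuous on $\Sub(\cR)$.
\end{proposition}
\begin{proof}
In type II, the integrals in Lemma~\ref{lem: variational} depend continuously on $\cS$ by \eqref{eq: agree}. In type III, $\Phi_{k,w}$ only takes the values $0$ and $\infty$, so by Lemma~\ref{lem: grids} we must see that having grids of a given shape is an open condition. This follows from \eqref{eq: agree} applied to a tiling of a non-null set by such grids.
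\end{proof}

\subsection{Invariant neighborhoods of hyperfinite subequivalence relations}

\begin{theorem}\label{thm: main}
Let $\cR$ be an ergodic non-singular equivalence relation, let $\cT\in\Subhyp(\cR)$ and let $U$ be a neighborhood of $\cT$ in $\Sub(\cR)$. There are finitely many inequalities of the form $\Phi_{k,w}(\cS)>t$ with $t\in\mathbb R$, all satisfied by $\cT$, such that $[\cR]\cdot\cS$ meets $U$ whenever $\cS\in\Sub(\cR)$ satisfies them.

Consequently, a sequence $(\cS_j)$ has $[\cR]$-translates converging to $\cT$ if and only if $\Phi_{k,w}(\cT)\leq\liminf_j\Phi_{k,w}(\cS_j)$ for all $k$ and $w$.
\end{theorem}
\begin{proof}
The second assertion follows from the first together with Proposition~\ref{prop: lsc}. For the first, let $(Y,\cE,\cG)$ and $\epsilon_0$ be given by Lemma~\ref{lem: window}. Let $N,D\geq1$ bound the size of a cell and the number of cells adjacent to it.

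\medskip\noindent\emph{Type II.}
Choose $\epsilon>0$ such that $\lambda(B)\leq3\epsilon$ implies $\mu(B)\leq\epsilon_0$. By Lemmas~\ref{lem: window} and~\ref{lem: separation}, it suffices to embed $Y$ admissibly after discarding a union of cells of $\lambda$-measure at most $3\epsilon$. Let $\eta=\epsilon/D^2$, let $K\geq\lambda(Y)/\eta$ be an integer, and let $\cW_0$ be given by Lemma~\ref{lem: packing} for $V=\lambda(Y)$.

For each of the finitely many finite index components $C$ of $\cT$ meeting $Y$, write down $k_C$ times the number $\lambda(C\cap Y)/k_C$. Let $q_1\geq q_2\geq\cdots$ be the resulting list, followed by zeros. Its entries are bounded by the weights of the corresponding blocks, so $\sum_{i>k}q_i\leq b_k(\cT)$. Put $Y_0=Y\cap(\Fin(\cT)\cup\Dust(\cT))$. Our inequalities are
\begin{equation}\label{eq: conditions}
\Phi_{k,w}(\cS)>\sum_{i>k}q_i+\norm{Y_0}_w-\epsilon\qquad(0\leq k\leq K,\ w\in\cW_0).
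\end{equation}
They hold for $\cT$ by \eqref{eq: superadditive}. Let $\cS$ satisfy them.

Call a block of $\cS$, or the component it belongs to, \emph{heavy} if its weight is at least $\eta$, and \emph{light} otherwise. If there are at least $K$ heavy blocks, Lemma~\ref{lem: light} applies to the family of heavy components, and we are done.

So assume there are $L<K$ heavy blocks. Let $p_1\geq\dots\geq p_L$ be their weights and set $p_i=0$ for $i>L$. Let $\ell\in[0,\infty]$ be the total measure of the light components. Choose $r\geq\max(L,1)$ at least equal to the length of the list defining $q$, and let $\alpha\geq0$ and $v$ be given by Lemma~\ref{lem: majorization}. The maximum defining $\alpha$ is attained at some $k\leq L$, and for this $k$ the sum $\sum_{i>k}p_i$ is finite. Since $b_k(\cS)\leq\sum_{i>k}p_i+\ell$, we deduce from \eqref{eq: conditions} that
\begin{equation}\label{eq: budget}
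\alpha+\norm{Y_0}_w\leq\ell+d(\cS)+\epsilon+\sum_sw(s)f_s(\cS)\qquad(w\in\cW_0).
\end{equation}
We now embed $Y$ in three steps.

\emph{Step 1: the heavy components.} We embed $Y\setminus Y_0$ admissibly in the heavy components, except for a union of cells of measure at most $\alpha$. We may assume that $Y\setminus Y_0$ is non-null, so that $\cG$ is an equivalence relation.

By a \emph{labelling} we mean an assignment of labels from a finite set to the cells of $Y\setminus Y_0$ which is injective on the cells of each $\cG$-class. The \emph{mass} of a label is the measure of the union of the cells carrying it. The mass vectors of labellings with a given set of labels form a convex set. Indeed, given two labellings, sort the $\cG$-classes according to their size and to the number of points receiving each label in each labelling. There are finitely many sorts. Split each of them into two $\cG$-invariant sets in the desired proportion, and use one labelling on each part.

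Since $\cE=\cT\cap\cG$, a $\cG$-class has at most $k_C$ cells in a finite index component $C$ of $\cT$. We can thus label these cells by the blocks of $C$. Averaging over the permutations of the blocks within each component, we get a labelling by $\{1,\dots,r\}$ with mass vector $q$. Averaging again over permutations of $\{1,\dots,r\}$, we get a labelling with mass vector $v$.

For each $i$, set aside a union of cells with label $i$ of measure $(v_i-p_i)^+$. The total measure set aside is at most $\alpha$. The remaining labels lie in $\{1,\dots,L\}$, and we read them as the heavy blocks of $\cS$. For a heavy component $C'$, the cells labelled by its blocks have total measure at most $\lambda(C')$, so they embed in $C'$ by Lemma~\ref{lem: aperiodic}. At most $k_{C'}$ cells of any $\cG$-class are sent into $C'$, so the embedding is admissible.

\emph{Step 2: the finite classes.} Let $Y_1$ be the union of $Y_0$ and the cells set aside. Then $\norm{Y_1}_w\leq\alpha+\norm{Y_0}_w$. By \eqref{eq: budget}, Lemma~\ref{lem: packing} applies to $Y_1$ with $\beta=\ell+d(\cS)+\epsilon$. It embeds $Y_1$ in $\Fin(\cS)$, except for a union of cells $Y_2$ with $\lambda(Y_2)\leq\ell+d(\cS)+2\epsilon$.

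\emph{Step 3: the dust and the light components.} Discard from $Y_2$ a union of cells of measure at most $2\epsilon$, so that the rest has measure at most $\ell+d(\cS)$. Every light component $C$ satisfies $\lambda(C)<k_C\eta$. So Lemma~\ref{lem: light} embeds the rest admissibly in the dust and the light components, with a further loss of at most $D^2\eta=\epsilon$.

The three embeddings take values in disjoint sets, and no finite index component is used by two of them. Their union is therefore admissible, and we have discarded measure at most $3\epsilon$.

\medskip\noindent\emph{Type III.}
Let $s$ range over the sizes of cells which occur on a non-null set. Let $\kappa_s-1$ be the essential maximum, over the cells of size $s$, of the number of adjacent cells of size at least $s$.

We claim that $\cT$ has $(\kappa_s,s)$-grids. If $\cG$ is an equivalence relation, this holds because distinct cells of a $\cG$-class lie in distinct $\cT$-classes. Otherwise $\cT$ has no finite index component, so the union of the cells of size $s$ has infinite index for $\cT$, and the claim holds again. By Lemma~\ref{lem: grids}, it now suffices to embed $Y$ faithfully into any $\cS$ which has $(\kappa_s,s)$-grids for each of these finitely many $s$.

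Choose non-null sets $Z_s$ tiled by $(\kappa_s,s)$-grids for $\cS$. We can make them disjoint: replace the first one by a union of tiles so small that each of the others keeps a non-null set of tiles avoiding it, retain only those tiles, and iterate. By (F5) applied to transversals, we can attach to each cell of size $s$ its own tile of $Z_s$, in the same $\cR$-class.

Color the cells by (F3). Treat them by decreasing size, and for each size one color at a time. When a cell of size $s$ is reached, at most $\kappa_s-1$ adjacent cells have been placed. Hence some row of its tile lies in an $\cS$-class containing none of their images, and we map the cell onto the first such row. This defines a faithful embedding.
\end{proof}

\begin{corollary}\label{cor: closures}
Let $\cR$ be ergodic and non-singular, let $[\cR]\leq H\leq\Aut(\cR)$, let $\cS\in\Sub(\cR)$ and let $\cT\in\Subhyp(\cR)$.
\begin{enumerate}[(1)]
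\item Suppose that $H$ preserves $\lambda$, as is the case if $H=[\cR]$ or if $\cR$ has type II$_1$ or III. Then $\cT\in\overline{H\cdot\cS}$ if and only if $\Phi_{k,w}(\cT)\leq\Phi_{k,w}(\cS)$ for all $k$ and $w$.
\item Suppose that $H$ does not preserve $\lambda$, or that $\cR$ has type III. Then $\cT\in\overline{H\cdot\cS}$ if and only if $\cS$ has $(k,n)$-grids whenever $\cT$ does.
\end{enumerate}
\end{corollary}
\begin{proof}
In (1), the functions $\Phi_{k,w}$ are $H$-invariant, and we apply Theorem~\ref{thm: main}.

By Lemma~\ref{lem: grids}, the condition in (2) says that $\Phi_{k,w}(\cS)=0$ implies $\Phi_{k,w}(\cT)=0$. In type III this is the condition in (1). In type II, each $g\in H$ multiplies $\lambda$, hence every $\Phi_{k,w}$, by a constant $c_g>0$. So the condition is necessary by Proposition~\ref{prop: lsc}. For sufficiency, pick $g\in H$ with $c_g>1$ and apply Theorem~\ref{thm: main} to $\cS_j=g^j\cdot\cS$.
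\end{proof}

\begin{remark}
The equivalence in Theorem~\ref{thmi: main} fails for every non-hyperfinite $\cT$. Indeed, if all $\cS_j$-classes have $j$ elements, then $\Phi_{k,w}(\cS_j)=\lambda(X)w(j)/j$ tends to $\lambda(X)\geq\Phi_{k,w}(\cT)$. But all translates of the $\cS_j$ lie in the closed set $\Subhyp(\cR)$.
\end{remark}

\subsection{The p.m.p.\ case}

Since all subequivalence relations of $\cR_0$ are hyperfinite, the next result contains Theorem~\ref{thmi: pmp}.

\begin{theorem}\label{thm: pmp}
Let $\cR$ be ergodic and p.m.p., let $[\cR]\leq H\leq\Aut(\cR)$, let $\cS\in\Sub(\cR)$ and let $\cT\in\Subhyp(\cR)$. Then $\cT\in\overline{H\cdot\cS}$ if and only if conditions (a) and (b) of Theorem~\ref{thmi: pmp} hold. Two hyperfinite subequivalence relations have the same orbit closure if and only if they have the same invariants $(p_i)$ and $(f_n)$.
\end{theorem}
\begin{proof}
Take $\lambda=\mu$. Writing $c(n)=n-w(n)$, we have
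\[
\Phi_{k,w}(\cS)=1-\sum_{i\leq k}p_i(\cS)-\sum_nc(n)f_n(\cS).
\]
Here $c$ ranges over the subadditive functions with $0\leq c(n)\leq n$ and $c(n)/n\to0$. Both $k=0$ and $c=0$ are allowed. So by Corollary~\ref{cor: closures}, $\cT\in\overline{H\cdot\cS}$ if and only if (a) holds and
\begin{equation}\label{eq: subadditive}
\sum_nc(n)f_n(\cS)\leq\sum_nc(n)f_n(\cT)\qquad\text{for all such }c.
\end{equation}
If $\cE$ is as in (b), subadditivity gives $\sum_nc(n)f_n(\cS)\leq\sum_nc(n)f_n(\cE)$, and \eqref{eq: subadditive} follows.

Conversely, assume \eqref{eq: subadditive}. Let $\Pi_s$ be the set of sequences $a=(a_n)$ of non-negative integers with $\sum_nna_n=s$. We look for numbers $z_{s,a}\geq0$, for $s\geq1$ and $a\in\Pi_s$, such that
\[
\sum_{a\in\Pi_s}z_{s,a}=f_s(\cS)\ \text{ for all }s,\qquad\sum_{s,a}z_{s,a}a_n\leq f_n(\cT)\ \text{ for all }n.
\]
These yield (b): partition the $\cS$-classes of size $s$ into families of measure $sz_{s,a}$, and cut each class of such a family into $a_n$ pieces of size $n$ for each $n$.

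By compactness of a product of simplices, it suffices to solve the system with $s$ restricted to $\{1,\dots,M\}$, for each $M$. If this is impossible, separation of convex sets in $\mathbb R^M$ gives $y\geq0$ such that
\[
\sum_{s\leq M}f_s(\cS)\min_{a\in\Pi_s}\langle y,a\rangle>\sum_{n\leq M}y_nf_n(\cT).
\]
Rescale so that $y_1\leq1$. Put $c(s)=\min_{a\in\Pi_s}\langle y,a\rangle$ for $s\leq M$, and $c(s)=0$ for $s>M$. Then $c$ is subadditive, $0\leq c(s)\leq s$, and $c(n)\leq y_n$ for $n\leq M$. This contradicts \eqref{eq: subadditive}.

Finally, let $\cS$ and $\cT$ be hyperfinite. If their invariants agree, each is in the orbit closure of the other. Conversely, if their orbit closures agree, then equality holds in (a) and in \eqref{eq: subadditive}. The first gives $p_i(\cS)=p_i(\cT)$ for all $i$. The second gives $f_n(\cS)=f_n(\cT)$ for all $n$, because every function with values in $[1/2,1]$ is an allowed $c$.
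\end{proof}

\section{Dense orbits in the non-singular setup}\label{sec: dense}

\subsection{Reduction to ergodic components}

We no longer assume that $\cR$ is ergodic. Let $\mu=\int\mu_z\,d\nu(z)$ be its ergodic decomposition \cite{GS00}. The $\mu_z$ are ergodic quasi-invariant probability measures, carried by the fibers of an $\cR$-invariant Borel map. Each of them is either atomless or carried by a single class.

Define $m_z$ from $\mu_z$ as in \eqref{eq: m}, so that $m=\int m_z\,d\nu(z)$. Put $\rho(\cS,\cT)=\inf_{g\in[\cR]}m(g\cdot\cS\bigtriangleup\cT)$, and define $\rho_z$ in the same way from $m_z$ and the full group of $(\cR,\mu_z)$. The following lemma shows that full group orbit closures are computed component by component.

\begin{lemma}\label{lem: fibers}
For all $\cS,\cT\in\Sub(\cR)$ we have $\rho(\cS,\cT)=\int\rho_z(\cS,\cT)\,d\nu(z)$.
\end{lemma}
\begin{proof}
For $\gamma\in\Gamma$ and $A$ disjoint from $\gamma A$, let $\tau_{\gamma,A}$ be the involution which equals $\gamma$ on $A$ and is supported on $A\cup\gamma A$. Fix a countable $\Gamma$-invariant algebra $\mathcal A$ generating the Borel sets, and let $\Lambda$ be the countable group generated by the $\tau_{\gamma,A}$ with $A\in\mathcal A$.

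For every quasi-invariant probability measure, $\Lambda$ is dense in the full group for the uniform topology. Indeed, the full group is generated by its involutions \cite[382M]{Fre02}, and each involution is a limit of finite products of maps $\tau_{\gamma,A}$. In turn, $\tau_{\gamma,A}$ is approximated by $\tau_{\gamma,A'\setminus\gamma A'}$ when $A'\in\mathcal A$ approximates $A$.

Since $g\mapsto g\cdot\cS$ is continuous, we get $\rho_z(\cS,\cT)=\inf_{g\in\Lambda}m_z(g\cdot\cS\bigtriangleup\cT)$, which is measurable in $z$. Clearly $\rho\geq\int\rho_z\,d\nu$. For the reverse inequality, apply on the fiber over $z$ the first element of $\Lambda$ which achieves $\rho_z(\cS,\cT)$ up to $\epsilon$. This defines an element of $[\cR]$ which achieves the integral up to $\epsilon$.
\end{proof}

\subsection{Large sets and dense orbits}

\begin{lemma}\label{lem: pigeonhole}
Let $\cF\subseteq\cR$ be an equivalence relation on a set $B$, all of whose classes have at least $Lr$ elements. Let $B_0\subseteq B$ meet each class in at most $r$ points. Then some $h\in[\cR]$ satisfies $\mu(h(B\setminus B_0))\geq\mu(B)-1/L$.
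\end{lemma}
\begin{proof}
The classes meeting $B_0$ have a Borel transversal, so they can be enumerated in a Borel way. Hence there are $h_1,\dots,h_L\in[\cR]$ preserving $B$ such that the sets $h_iB_0$ are disjoint. One of these sets has measure at most $1/L$.
\end{proof}

Grids and tilings are defined as in the ergodic case. When $\cR$ is hyperfinite we have $\Subhyp(\cR)=\Sub(\cR)$, so our last result contains Theorem~\ref{thmi: dense}.

\begin{theorem}\label{thm: dense}
Let $\cR$ be an aperiodic non-singular equivalence relation, let $[\cR]\leq H\leq\Aut(\cR)$ and let $\cS\in\Sub(\cR)$. The following are equivalent:
\begin{enumerate}[(i)]
\item $\Subhyp(\cR)\subseteq\overline{H\cdot\cS}$;
\item for every $n$ and every $A$ of bounded index for $\cS$, the set $\{x\notin A\colon\abs{[x]_\cS}\geq n\}$ is $H$-large;
\item for every $n$, some $H$-large set is tiled by $(n,n)$-grids for $\cS$.
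\end{enumerate}
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii). Suppose $A$ meets at most $k\geq1$ classes of $\cS$ in almost every $\cR$-class, and let $L\geq1$. By (F1), choose subequivalence relations $\cT\subseteq\cF$ whose classes have $n$ and $Lkn$ elements respectively. By (i) and \eqref{eq: agree}, there is $g\in H$ such that the union $B$ of the $\cF$-classes on which $g\cdot\cS$ agrees with $\cT$ has measure at least $1-1/L$. Each of these $\cF$-classes has at most $kn$ points in $gA$. Lemma~\ref{lem: pigeonhole} gives $h\in[\cR]$ with $\mu(h(B\setminus gA))\geq1-2/L$. Since $B\setminus gA\subseteq g\{x\notin A\colon\abs{[x]_\cS}\geq n\}$ and $L$ is arbitrary, (ii) follows.

(ii)$\Rightarrow$(iii). By (F2), let $Z$ be the union of a maximal disjoint family of $(n,n)$-grids. Let $A$ be the union of the $\cS$-classes with at least $n$ points outside $Z$. By maximality, each $\cR$-class contains fewer than $n$ of these, so $A$ has bounded index. Given $L\geq1$, let $B=\{x\notin A\colon\abs{[x]_\cS}\geq Ln\}$, and choose $g\in H$ with $\mu(gB)\geq1-1/L$. The set $B$ is $\cS$-invariant, and each of its $\cS$-classes has fewer than $n$ points outside $Z$. Lemma~\ref{lem: pigeonhole}, applied to the restriction of $g\cdot\cS$ to $gB$, gives $h\in[\cR]$ with $\mu(hgZ)\geq1-2/L$. So $Z$ is $H$-large.

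(iii)$\Rightarrow$(i). Choose $\cS_n\in H\cdot\cS$ and sets $Z_n$ tiled by $(n,n)$-grids for $\cS_n$, with $\mu(Z_n)\geq1-2^{-n}$. Let $\cT\in\Subhyp(\cR)$. For almost every $z$, we have $\mu_z(Z_n)\to1$ and $\cT$ is hyperfinite with respect to $\mu_z$. We show that $\rho_z(\cS_n,\cT)\to0$ for such $z$.

Suppose first that $\mu_z$ is carried by one class. For large $n$ this class contains an $(n,n)$-grid for $\cS_n$. A permutation of the class then makes $\cS_n$ agree with $\cT$ on any $n$ prescribed points, so $\rho_z(\cS_n,\cT)\to0$.

If $\mu_z$ is atomless, we apply Theorem~\ref{thm: main} to $(\cR,\mu_z)$. In type III, Lemma~\ref{lem: grids} gives $\Phi_{k,w}(\cS_n)=\infty$ for large $n$. In type II, with invariant measure $\lambda_z$, we apply Lemma~\ref{lem: variational} to the tiling of $Z_n$, or rather to its parts of finite measure. For $n>k$ this gives
\[
\Phi_{k,w}(\cS_n)\geq\Big(1-\frac kn\Big)\frac{w(n)}n\,\lambda_z(Z_n).
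\]
As $\mu_z(Z_n)\to1$, the right-hand side tends to $\lambda_z(X)\geq\Phi_{k,w}(\cT)$. In both types we conclude that $\rho_z(\cS_n,\cT)\to0$.

By Lemma~\ref{lem: fibers} and dominated convergence, $\rho(\cS_n,\cT)\to0$. Since $[\cR]\leq H$, this shows that $\cT\in\overline{H\cdot\cS}$.
\end{proof}

\end{document}
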